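\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{col}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\rank}{\operatorname{rank}}

\title{The Rank of the Transcendental Invariant of Pseudo-Anosov Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The dilatation function on the fibered face of a pseudo-Anosov map $\phi$ of a surface $S$ has a unique minimal point, and Sun's invariant $A(S,\phi)$ is the $\Q$-span of its coordinates. We determine the possible ranks of this invariant on every surface: if $|\chi(S)|\geq 3$, they are $1,\dots,b_1(S)+1$. This proves Sun's conjecture that irrational minimal points occur on all such surfaces, and answers his question whether the rank is unbounded. In fact, every coset of the Torelli group contains a pseudo-Anosov map whose minimal point has rationally independent coordinates. We also show that drilling a closed fibered manifold along a closed orbit gives such a minimal point for almost every homology class of orbits.
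\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $S=\Sigma_{g,n}$ be the compact oriented surface of genus $g$ with $n$ boundary components, with $\chi(S)<0$. Let $\phi$ be a pseudo-Anosov map of $S$ with dilatation $\lambda(\phi)$, and let $N=M(S,\phi)$ be its mapping torus. The class $[S]$ dual to the fiber lies in the open cone $C\subset H^1(N;\R)$ over a face $F$ of the Thurston norm ball, and every integer class in $C$ comes from a fibration (\cite{Th}). The dilatations of these fibrations extend to a continuous function $\lambda(\cdot)$ on $C$. By work of Fried and Matsumoto (\cite{Fr}, \cite{Ma}), its restriction to $F$ has a unique minimal point $m_F$. McMullen asked in \cite{McM} whether $m_F$ is always rational. It is rational on the symmetric faces studied in \cite{KKT}.

Sun answered this question in the negative (\cite{Su}). He introduced the $\Q$-submodule $A(S,\phi)\subset\R$ spanned by the coordinates of $m_F$ in an integer basis of $H^1(N;\R)$. It contains $\Q$, and it equals $\Q$ exactly when $m_F$ is rational. (If $b_1(N)=1$, then $F$ is a point and $A(S,\phi)=\Q$.) Sun proved that $A(S,\phi)=\Q$ whenever $|\chi(S)|\leq 2$. He found maps with $A(S,\phi)\neq\Q$ on $\Sigma_{g,0}$ for $g\geq3$, on $\Sigma_{g,1}$ for $g\geq2$, and on $\Sigma_{0,5}$ and $\Sigma_{1,3}$. His Drilling Theorem says that removing a closed orbit of the suspension flow from a closed $N$ with $b_1(N)\geq2$ gives an irrational minimal point, apart from finitely many equivalence classes of orbits.

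The examples in \cite{Su} have rank at most two over $\Q$, and Section 9 of that paper raises the following problems. We know of no later progress on them.

\smallskip
\noindent{\bf Conjecture.} Every surface with $|\chi(S)|\geq3$ has a pseudo-Anosov map with $A(S,\phi)\ne\Q$.

\noindent{\bf Question.} Can the rank of $A(S,\phi)$ exceed two? Can it be arbitrarily large?

\subsection{Main Results}
Write $H^1(S;\R)^\phi$ for the subspace fixed by $\phi$. By definition,
$$\rank A(S,\phi)\leq b_1(N)=1+\dim H^1(S;\R)^\phi\leq b_1(S)+1.$$
We show that there is no other restriction on the rank.

\begin{thm}\label{ranks}
If $|\chi(S)|\geq3$, then the ranks of $A(S,\phi)$, as $\phi$ runs over the pseudo-Anosov maps of $S$, are exactly $1,2,\dots,b_1(S)+1$.
\end{thm}

So the largest rank is $2g+1$ on $\Sigma_{g,0}$ and $2g+n$ on $\Sigma_{g,n}$ for $n\geq1$. Together with Sun's result for $|\chi(S)|\leq2$, this determines the set of ranks on every surface.

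Call $\phi$ \emph{totally irrational} if $\rank A(S,\phi)=b_1(N)$, that is, if $m_F$ lies in no proper rational subspace of $H^1(N;\R)$. Let $\Mod(S)$ be the mapping class group, in which boundary components may be permuted and isotopies need not fix the boundary. Let the Torelli group $\I(S)$ be the kernel of its action on $H_1(S;\Z)$. Theorem \ref{ranks} follows from the case $G=\I(S)$ of our main theorem.

\begin{thm}\label{main}
Suppose $|\chi(S)|\geq3$, and let $G\subset\I(S)$ be an infinite normal subgroup of $\Mod(S)$. For every $\psi\in\Mod(S)$, the coset $G\psi$ contains a totally irrational pseudo-Anosov map.
\end{thm}

The maps we construct are products of high powers of finitely many fixed pseudo-Anosov maps, and the proof uses no numerical computation. In Section \ref{graph} we describe $m_F$ as the critical point of a convex function $\ell_\phi$. In Section \ref{products} we show that $\ell_\phi$ is additive on such products, up to a fixed correction and an exponentially small error. In Section \ref{symmetry} we show that the differentials $d\ell_f(0)$, $f\in G$, span $H_1(S;\R)$. This is where $|\chi(S)|\geq3$ is needed. The proof is completed in Section \ref{proof}, using the number theory of Section \ref{numbers}. A rational relation among the coordinates of $m_F$ can be taken to have polynomial size. By Baker's theory it then holds exactly for an algebraic approximation to $m_F$, and a height argument rules this out.

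Sun suggested that drilling should also produce large rank. We confirm this in Section \ref{drilling}. For a primitive closed orbit $c$, let $(S_c,\phi_c)$ be obtained by puncturing $S$ at $S\cap c$.

\begin{thm}\label{drill}
Let $S$ be closed and $b=b_1(N)\geq2$. Fix a norm on $H_1(N;\R)$, and let $\mathcal O(R)$ be the set of classes in $H_1(N;\Z)/Tor$ of norm at most $R$ that are represented by primitive closed orbits. Then $\#\mathcal O(R)\asymp R^b$ as $R\to\infty$, and $\rank A(S_c,\phi_c)=b$ for all but $O(R^{b-1}(\log R)^{b^2-1})$ classes $c\in\mathcal O(R)$.
\end{thm}

For $b=2$ Sun's theorem is sharper. For $b\geq3$ the exponent $b-1$ cannot be lowered in general (Remark \ref{sharp}).

\section{McMullen's Formula and the Function $\ell_\phi$}\label{graph}

\subsection{The Dilatation Function as a Graph}
For $\phi\in\Mod(S)$, put $N_\phi=S\times[0,1]/(p,1)\sim(\phi(p),0)$. The opposite gluing convention gives the same invariant $A(S,\phi)$. There is an exact sequence
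$$0\to\R\cdot[S]\to H^1(N_\phi;\R)\to H^1(S;\R)^\phi\to0.$$
Let $\mathrm{eu}\in H^2(N_\phi,\partial N_\phi)$ be the Euler class of the tangent planes to the fibers, relative to the direction of $\partial S$, and let $x_\phi$ be the homology class dual to $-\mathrm{eu}$. Then $\langle[S],x_\phi\rangle=|\chi(S)|$. So each $s\in H^1(S;\R)^\phi$ has a unique extension $\hat s\in H^1(N_\phi;\R)$ with $\langle\hat s,x_\phi\rangle=0$. The linear map $s\mapsto\hat s$ is defined over $\Q$.

Now let $\phi$ be pseudo-Anosov, and put $\ent=\log\lambda(\cdot)$. The Thurston norm on $C$ is $\|\alpha\|=\langle\alpha,x_\phi\rangle$ (\cite{Th}). The function $1/\ent$ is homogeneous of degree one, tends to zero at $\partial C$, and is strictly concave on segments that do not lie on a ray (\cite{Fr}, \cite{Ma}, \cite{McM} Section 5). Hence there is a strictly convex function $\ell_\phi$ on $H^1(S;\R)^\phi$ such that
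\begin{equation}\label{epi}
\{\alpha\in C\mid\ent(\alpha)\leq1\}=\{\hat s+y[S]\mid y\geq\ell_\phi(s)\}.
\end{equation}
In particular $\ell_\phi(0)=\log\lambda(\phi)$.

\subsection{Lifts and Train Tracks}
Let $V\neq0$ be a rational subspace of $H^1(S;\R)$. Let $H$ be the image of $H_1(S;\Z)$ in $V^*$, and let $\tilde S\to S$ be the cover with deck group $H$. A basis of $H$ gives coordinates $s_1,\dots,s_d$ on $V$, and we write $z_j=e^{s_j/|\chi(S)|}$.

If $\phi$ fixes $V$ pointwise, it has a lift $\tilde\phi$ commuting with $H$. Then $N_\phi$ is the quotient of $\tilde S\times\R$ by $H\oplus\Z u$, where $u(p,r)=(\tilde\phi^{-1}p,r+1)$. Let $s^{\tilde\phi}$ be the extension of $s\in V$ that vanishes on $u$, and define $\eta(\tilde\phi)\in|\chi(S)|^{-1}H$ by
$$s^{\tilde\phi}=\hat s+\langle s,\eta(\tilde\phi)\rangle[S].$$

\begin{lem}\label{add}
We have $\eta(\tilde\phi_1\tilde\phi_2)=\eta(\tilde\phi_1)+\eta(\tilde\phi_2)$.
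\end{lem}

\begin{proof}
Glue $N_{\phi_1}$ and $N_{\phi_2}$ along a fiber, to get an $S$-bundle $W$ over a wedge of two circles. The classes $s^{\tilde\phi_i}$ combine to a class $\bar s$ on $W$, and $\mathrm{eu}$ is defined on $W$. The bundle map $N_{\phi_1\phi_2}\to W$ pulls $\bar s$ back to $s^{\tilde\phi_1\tilde\phi_2}$, and sends the relative fundamental class to $[N_{\phi_1}]+[N_{\phi_2}]$. Evaluate $-\bar s\cup\mathrm{eu}$ on this class.
\end{proof}

Our train tracks are trivalent, and $\tau'\prec\tau$ means that $\tau'$ is obtained from $\tau$ by left and right splittings and isotopy. The folding map $\tau'\to\tau$ sends switches to switches and branches to train paths. A track is \emph{suited} to a measured lamination if it carries it with positive weights and their complementary regions correspond. We write $\phi^+$ and $\phi^-$ for the attracting and repelling laminations of a pseudo-Anosov map $\phi$.

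Suppose that $\phi$ fixes $V$ pointwise and $\phi\tau'\prec\tau$. Fix lifts $\tilde e_i$ and $\tilde e'_j$ of the branches of $\tau$ and $\tau'$. Define a matrix by
$$P_\phi(s)_{ij}=e^{\langle s,\eta(\tilde\phi)\rangle}\sum_t e^{-\langle s,t\rangle},$$
with one term for each time that $\tilde\phi(\tilde e'_j)$ runs over a translate $t\tilde e_i$, $t\in H$. Its entries lie in $\Z_{\geq0}[z^{\pm1}]$. By Lemma \ref{add}, composing such maps multiplies their matrices. In this notation, McMullen's determinant formula and his formula for $\lambda(\cdot)$ give the following.

\begin{thm}[\cite{McM} Theorems 3.6, 5.1 and A.1]\label{McMullen}
Let $\phi$ be a pseudo-Anosov map fixing $V$ pointwise.
\begin{enumerate}
\item[(a)] On $V$, the function $e^{\ell_\phi}$ is the leading eigenvalue of a Perron--Frobenius matrix with entries in $\Z_{\geq0}[z^{\pm1}]$.
\item[(b)] If $\tau$ is suited to $\phi^+$ and $\phi\tau\prec\tau$, then $e^{\ell_\phi(s)}$ is an eigenvalue of $P_\phi(s)$ for all $s\in V$. The eigenvalue $\lambda(\phi)$ of $P_\phi(0)$ is simple and exceeds all others in modulus.
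\end{enumerate}
\end{thm}

To compare conventions, note that a cycle of length $k$ and total translation $t$ in the transition graph suspends to a loop in the class $ku+t$. The last assertion holds because the characteristic polynomial of $P_\phi(0)$ is a specialization of the Teichm\"uller polynomial times the characteristic polynomial of a permutation of the switches.

\begin{lem}\label{basic}
Let $\phi$ be pseudo-Anosov.
\begin{enumerate}
\item[(a)] The function $\ell_\phi$ is real analytic with positive definite Hessian.
\item[(b)] It has a unique critical point $s^*$. The rank of $A(S,\phi)$ is the dimension of the $\Q$-span of $\ell_\phi(s^*)$ and the coordinates of $s^*$.
\item[(c)] For $h\in\Mod(S)$, we have $\ell_{h\phi h^{-1}}(s)=\ell_\phi(h^*s)$ and $\ell_{\phi^{-1}}(s)=\ell_\phi(-s)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Theorem \ref{McMullen}(a), $\ell_\phi$ is the pressure of a linear family of locally constant potentials on a mixing subshift, so it is analytic. If its second derivative in some direction vanishes at a point, the potential for that direction is cohomologous to a constant (\cite{PP} Proposition 4.12). Then $\ell_\phi$ is affine in that direction, contradicting strict convexity.

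(b) The function $\|\alpha\|\ent(\alpha)$ is constant on rays, and equals $|\chi(S)|\ell_\phi(s)$ at $\hat s+\ell_\phi(s)[S]$. So $m_F$ is a multiple of $\widehat{s^*}+\ell_\phi(s^*)[S]$.

(c) Use the homeomorphisms $(p,r)\mapsto(hp,r)$ and $(p,r)\mapsto(p,1-r)$ of mapping tori. The second preserves $\hat s$ and reverses $[S]$, and $\ent(-\alpha)=\ent(\alpha)$.
\end{proof}

\subsection{An Upper Bound}
Fix a Riemannian metric on $S$, a rational class $s\in V$, and a smooth function $\Phi$ on $\tilde S$ with $\Phi\circ t=\Phi+\langle s,t\rangle$ for $t\in H$. For a lift of a diffeomorphism $\varphi$ fixing $V$ pointwise, put
$$K(\tilde\varphi)=\sup_{p\in\tilde S}\ \max\{1,\|D_p\tilde\varphi\|\}\,e^{\Phi(p)-\Phi(\tilde\varphi p)}.$$
By the chain rule, $K$ is submultiplicative.

\begin{lem}\label{upper}
If $\varphi$ is isotopic to a pseudo-Anosov map $\phi$, then
$$\ell_\phi(s)\leq\log K(\tilde\varphi)+\langle s,\eta(\tilde\varphi)\rangle.$$
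\end{lem}

\begin{proof}
Take a rational number $y>\log K(\tilde\varphi)$, and put $\alpha=s^{\tilde\varphi}+y[S]$. By \eqref{epi}, it suffices to prove that $\alpha\in C$ and $\ent(\alpha)\leq1$.

The function $\beta=y+\Phi\circ\tilde\varphi-\Phi$ descends to $S$ and exceeds $\max\{0,\log\|D\varphi\|\}$. Set $\Psi(p,r)=\Phi(p)+r\beta(p)$ for $0\leq r\leq1$, and extend $\Psi$ continuously to $\tilde S\times\R$ by $\Psi\circ u=\Psi+y$. Smooth it by convolution in $r$. Then $d\Psi$ descends to a closed form that represents $\alpha$ and is positive on the suspension flow of $\varphi$. Its convex combinations with $dr$ are also positive on the flow, so $\alpha\in C$ (\cite{Th}).

Choose $q>0$ such that $q\alpha$ is a primitive integer class. A fiber of $q\Psi\bmod1$ is a cross section of the flow. The $j$th iterate of its return map follows flow segments along which $\Psi$ increases by $j/q$. The sum of $\beta$ along such a segment is $j/q+O(1)$, so this iterate has derivative $O(e^{j/q})$. The dilatation is at most the growth rate of lengths of curves. Hence $\ent(q\alpha)\leq1/q$, that is, $\ent(\alpha)\leq1$.
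\end{proof}

\section{Products of Principal Pseudo-Anosov Maps}\label{products}

From now on $|\chi(S)|\geq3$, and $G$ is as in Theorem \ref{main}. We use standard facts about the sphere $\PML$ of projective measured laminations (\cite{FLP}, \cite{Iv}, \cite{MP}). The group $\Mod(S)$ acts minimally on it. The iterates of a pseudo-Anosov map $f$ converge to $f^+$ uniformly on compact sets not containing $f^-$. The lamination $f^+$ has positive intersection number with every other point of $\PML$. Two pseudo-Anosov maps with one common fixed point have both in common. We denote by $|\mu|$ the length of a measured lamination in a fixed hyperbolic metric.

\subsection{Finding Pseudo-Anosov Maps}

\begin{lem}\label{pingpong}
Let $U^\pm\subset\PML$ be nonempty compact sets such that the intersection number is positive on $U^+\times U^-$. If $w(\PML\setminus U^-)\subset U^+$, then $w$ is pseudo-Anosov and $w^\pm\in U^\pm$.
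\end{lem}

\begin{proof}
The sets $U^\pm$ are disjoint, so there is a curve $\delta$ outside both. For all $j\geq1$ we have $w^{\pm j}\delta\in U^\pm$. So $\delta$ is not periodic, and $|w^{\pm j}\delta|\to\infty$. A periodic curve $\gamma$ would lie in $U^+\cup U^-$, say in $U^+$. By compactness, $i(w^{-j}\delta,\gamma)$ would be at least a constant times $|w^{-j}\delta|$, although it is periodic in $j$. So $w$ has no periodic curve and is pseudo-Anosov. Finally $w^\pm=\lim w^{\pm j}\delta\in U^\pm$.
\end{proof}

For pseudo-Anosov maps $f_1,\dots,f_k$ and $\psi\in\Mod(S)$, call $(f_1,\dots,f_k;\psi)$ \emph{transverse} if $f_{i+1}^+\neq f_i^-$ for $i<k$ and $\psi f_1^+\neq f_k^-$. Put
$$w=f_1^{n_1}\cdots f_k^{n_k}\psi,\qquad n_{\min}=\min n_i.$$
For a transverse tuple and large $n_{\min}$, the map $w$ sends the complement of any given neighborhood of $\psi^{-1}f_k^-$ into any given neighborhood of $f_1^+$. Lemma \ref{pingpong} gives the following.

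\begin{col}\label{product}
For a transverse tuple and large $n_{\min}$, the map $w$ is pseudo-Anosov. As $n_{\min}\to\infty$, the pair $(w^+,w^-)$ tends to $(f_1^+,\psi^{-1}f_k^-)$.
\end{col}

A pseudo-Anosov map is \emph{principal} if its quadratic differential has simple zeros and a simple pole at each puncture. Equivalently, the complementary regions of its laminations are triangles and once punctured monogons. Sending a nonzero quadratic differential to its two foliations is a homeomorphism onto the open set of filling pairs (\cite{GM}). So the principal stratum defines a nonempty open set $\mathcal P\subset\PML\times\PML$ of filling pairs, and $f$ is principal exactly when $(f^+,f^-)\in\mathcal P$. The openness of this stratum is used in a similar way in \cite{GaM}.

\begin{lem}\label{dense}
The pairs $(f^+,f^-)$, for pseudo-Anosov $f\in G$, are dense in $\PML\times\PML$. In particular $G$ contains principal maps.
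\end{lem}

\begin{proof}
An infinite normal subgroup contains a pseudo-Anosov map (\cite{Iv} Chapter 7). Given disjoint nonempty open sets $O^\pm$, minimality provides conjugates $f_1,f_2$ of it with $f_1^+\in O^+$ and $f_2^-\in O^-$. Since $f_1^+\neq f_2^-$, also $f_2^+\neq f_1^-$. Apply Corollary \ref{product} to $(f_1,f_2;1)$.
\end{proof}

\subsection{The Product Formula}
The \emph{length} of a polynomial is the sum of the absolute values of its coefficients.

\begin{prop}\label{formula}
Let $(f_1,\dots,f_k;\psi)$ be transverse, with each $f_i\in\I(S)$ principal, and suppose $V=H^1(S;\R)^\psi\neq0$. There are a ball $\Omega\subset V\otimes\mathbb C$ about $0$, a number $\theta\in(0,1)$, and a holomorphic function $\ell_*$ on $\Omega$, real on $V$, such that the following hold for large $n_{\min}$.
\begin{enumerate}
\item[(a)] The functions $\ell_{f_i}|_V$ and $\ell_w$ extend holomorphically to $\Omega$, and
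$$\ell_w=n_1\ell_{f_1}+\dots+n_k\ell_{f_k}+\ell_*+O(\theta^{n_{\min}})$$
uniformly on $\Omega$.
\item[(b)] The functions $e^{\ell_{f_i}}$ and $e^{\ell_*}$ are algebraic over $\Q(z_1,\dots,z_d)$.
\item[(c)] On $\Omega$, $e^{\ell_w}$ is a simple root in $X$ of a polynomial $\Delta\in\Z[X,z]$. The degree of $\Delta$ and the logarithm of its length are $O(\sum n_i)$.
\end{enumerate}
\end{prop}

\begin{proof}
We use two results of Agol (\cite{Ag} Corollary 3.4 and Theorem 3.5). First, the maximal splitting sequences of two tracks suited to the attracting lamination of a pseudo-Anosov map eventually coincide. Second, each $f_i$ has a track $\tau_i$ suited to $f_i^+$ whose maximal splitting sequence passes through all $f_i^j\tau_i$, $j\geq0$. Since $f_i$ is principal, $\tau_i$ is maximal. So the laminations that it carries with positive weights form a neighborhood of $f_i^+$ (\cite{PH}), and $\tau_i$ is suited to every principal attracting lamination in this neighborhood.

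Put $\tau_{k+1}=\tau_1$, $f_{k+1}=f_1$, $\psi_k=\psi$, and $\psi_i=1$ for $i<k$. By transversality there is a $q$ such that $\tau_i$ is suited to $f_i^q\psi_if_{i+1}^+$. So is $f_i^q\psi_i\tau_{i+1}$. Comparing their splitting sequences gives $f_i^q\psi_if_{i+1}^j\tau_{i+1}\prec\tau_i$ for all large $j$. Thus, for all large $p$,
$$h_i=f_i^p\psi_if_{i+1}^p\quad\text{satisfies}\quad h_i\tau_{i+1}\prec\tau_i.$$
Fix such a $p$, large enough that $(f_1^+,f_1^{-p}\psi^{-1}f_k^-)\in\mathcal P$. Consider
$$w'=f_1^{-p}wf_1^p=f_1^{n_1-2p}h_1\cdots f_k^{n_k-2p}h_k.$$
We have $w'\tau_1\prec\tau_1$, and $\ell_{w'}=\ell_w$ by Lemma \ref{basic}(c). By Corollary \ref{product}, for large $n_{\min}$ the map $w'$ is principal and $\tau_1$ is suited to $w'^+$. So Theorem \ref{McMullen}(b) applies to
$$P_{w'}=P_{f_1}^{n_1-2p}P_{h_1}\cdots P_{f_k}^{n_k-2p}P_{h_k}.$$

On a small ball $\Omega$, each $P_{f_i}(s)$ has a simple dominant eigenvalue with a uniform spectral gap. By continuity it equals $e^{\ell_{f_i}(s)}$ for real $s$. Let $\Pi_i(s)$ be its rank one spectral projection. Then, for some $\theta<1$,
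$$P_{w'}=\exp\Big(\sum(n_i-2p)\ell_{f_i}\Big)\big(\Pi_1P_{h_1}\cdots\Pi_kP_{h_k}+O(\theta^{n_{\min}})\big).$$
Write $\Pi_i(0)=r_il_i$, where the column $r_i>0$ lists the weights of $f_i^+$ and the row $l_i\geq0$ is nonzero. The vector $P_{h_i}(0)r_{i+1}$ lists the weights of $h_if_{i+1}^+$ on $\tau_i$, so it is positive. Therefore the trace $\rho(s)$ of $\Pi_1P_{h_1}\cdots\Pi_kP_{h_k}$ satisfies $\rho(0)=\prod l_iP_{h_i}(0)r_{i+1}>0$.

Shrink $\Omega$ so that $\rho$ does not vanish on its closure. The matrix $\Pi_1P_{h_1}\cdots\Pi_kP_{h_k}$ has rank one, so its perturbation above has a simple dominant eigenvalue $\rho+O(\theta^{n_{\min}})$. The corresponding eigenvalue of $P_{w'}$ equals $e^{\ell_w}$ at $0$, and hence on $\Omega\cap V$ by continuity. This proves (a), with $\ell_*=\log\rho-2p\sum\ell_{f_i}$.

The entries of $\Pi_i$ are rational functions of $z$ and $e^{\ell_{f_i}}$, which gives (b). For (c), take $\Delta$ to be $\det(XI-P_{w'})$ times a monomial in $z$.
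\end{proof}

\section{Breaking the Symmetry}\label{symmetry}

On $\Sigma_{2,0}$, the hyperelliptic involution forces $d\ell_f(0)=0$ for every pseudo-Anosov map $f$. We show that nothing of this kind happens when $|\chi(S)|\geq3$.

\begin{prop}\label{span}
The differentials $d\ell_f(0)$, for principal $f\in G$, span $H_1(S;\R)$.
\end{prop}

\begin{lem}\label{curves}
Every nonzero $\Mod(S)$-invariant subspace of $H^1(S;\R)$ contains an integer class $v$ for which there are:
\begin{enumerate}
\item[(a)] a multicurve $a$, on each component of which $v$ takes the value $\pm1$, that cuts $S$ into connected surfaces $Y$ and $Y'$ of negative Euler characteristic;
\item[(b)] an essential nonperipheral curve $b$ in $Y$ with $v(b)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v_0\neq0$ lie in the subspace. If $g=0$, then $n\geq5$. Label the boundary components $\partial_1,\dots,\partial_n$ so that $v_0(\partial_1)\neq v_0(\partial_2)$. Exchanging $\partial_1$ and $\partial_2$ changes $v_0$ by a nonzero multiple of the class $v$ with values $1,-1,0,\dots,0$. Let $Y$ be a disk with holes $\partial_2,\partial_3,\partial_4$, and let $b$ surround $\partial_3$ and $\partial_4$.

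If $g\geq1$, nonseparating curves span $H_1(S;\R)$, so $v_0$ is nonzero on one of them. The Dehn twist along it changes $v_0$ by a nonzero multiple of its dual class. Hence the subspace contains the dual of every nonseparating curve. View $S$ as a torus with $g-1$ handles and $n$ holes added, and let $v$ be dual to a meridian of the torus. Let $a$ consist of two longitudes, placed so that one of the annuli between them receives exactly one handle and no holes if $g\geq2$, and exactly two holes if $g=1$. This side is $Y$, and $b$ surrounds the handle or the two holes.

In both cases $\chi(Y)=-2$ and $\chi(Y')=\chi(S)+2<0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{span}]
The annihilator of these differentials is $\Mod(S)$-invariant by Lemma \ref{basic}(c). So it suffices, for $v$ as in Lemma \ref{curves}, to find a principal $w\in G$ and an $\epsilon>0$ with $\ell_w(\epsilon v)<\ell_w(0)$. Convexity then gives $\langle v,d\ell_w(0)\rangle<0$.

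\emph{Step 1: the maps.} Around the components of $a$ and $b$, choose disjoint annuli $(\R/\Z)\times[0,1]$ with coordinates $(x,r)$, and give them the metric $dx^2+dr^2$. On the annuli around $a$, let $r=0$ be on the side of $Y'$, and orient $x$ so that $v$ has period $1$. We now use $Y$ and $Y'$ for the two sides with these annuli removed. Represent $v$ by a closed form $\omega$ equal to $dx$ on the annuli around $a$, and to $0$ on the annulus around $b$. Take $V=\R v$, and let $\Phi_v$ be a primitive of $\omega$ on $\tilde S$.

Let $\vartheta(r)$ be a smooth function, constant near the ends of $[0,1]$, that goes from $0$ to an integer $j$. Shear each annulus around $a$ by $(x,r)\mapsto(x+\vartheta(r),r)$. This represents $T^j$, where $T$ is a product of Dehn twists along the components of $a$, with exponents $\pm1$. The shear fixes $v$, and it has a lift that is the identity over $Y'$. This lift increases $\Phi_v$ by $\vartheta(r)$ over the annuli and by $j$ over $Y$. We lift powers of the Dehn twist $T_b$ so that they preserve $\Phi_v$. For a positive integer $m$, put
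$$D_1=T_b^{m^2}T^m,\qquad D_2=T^{-m},\qquad D_3=T_b^{-m^2}.$$
Then $\tilde D_1\tilde D_2\tilde D_3$ is isotopic to the identity.

Take a principal $f\in G$ and compact neighborhoods $U^\pm$ of $f^\pm$ with $U^+\times U^-\subset\mathcal P$. Choose them so small that every point of $U^+\cup U^-$ intersects every component of $a\cup b$. Replace $f$ by a power, so that $f(\PML\setminus U^-)\subset U^+$. Define
$$w=fD_1fD_2fD_3f.$$
Since $G$ is normal and $D_1D_2D_3=1$, we have $w\in G$.

\emph{Step 2: a lower bound at $0$.} For a multitwist $D=\prod T_{c_j}^{m_j}$, a measured lamination $\mu$ and a curve $\delta$, we have (\cite{Iv} Lemma 4.2)
$$\Big|\,i(D\mu,\delta)-\sum|m_j|\,i(\mu,c_j)\,i(c_j,\delta)\Big|\leq i(\mu,\delta)+2\sum i(\mu,c_j)\,i(c_j,\delta).$$
So the laminations $m^{-2}D_1\mu$, $m^{-1}D_2\mu$ and $m^{-2}D_3\mu$ approach a compact set of nonzero weighted multicurves supported on $a\cup b$ as $m\to\infty$, uniformly for $\mu\in U^+$ of length one. In particular $D_i(U^+)$ misses $U^-$ for large $m$, so $w(\PML\setminus U^-)\subset U^+$. By Lemma \ref{pingpong}, $w$ is a principal pseudo-Anosov map. Follow $w^+$ through the factors of $w$. Each $D_i$ is applied to a point of $U^+$, and $f$ distorts lengths by a bounded factor. Hence
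\begin{equation}\label{low}
e^{\ell_w(0)}=|w(w^+)|/|w^+|\geq C_1m^5
\end{equation}
for all large $m$, with $C_1>0$ independent of $m$.

\emph{Step 3: an upper bound near $0$.} Let $\sigma$ be a positive integer, let $m\geq e^\sigma$, and put $\epsilon=\sigma/m$. We compute $K$ for $s=\epsilon v$ and $\Phi=\epsilon\Phi_v$. Fix a smooth step function $\gamma(r)$ from $0$ to $1$ with $0\leq\gamma'\leq2$. A shear has derivative of norm at most $1+|\vartheta'|$.

Represent $D_1$ and $D_3$ by shears proportional to $\gamma$. The lift $\tilde D_1$ never decreases $\Phi$, and increases it by $\sigma$ over $Y$. So
$$K(\tilde D_1)\leq\max\{1+2m,\ (1+2m^2)e^{-\sigma}\}\leq3m^2e^{-\sigma},\qquad K(\tilde D_3)\leq3m^2.$$
For $D_2$ use $\vartheta=-\epsilon^{-1}\log(1+(e^\sigma-1)\gamma)$, which goes from $0$ to $-m$. Then $(1+|\vartheta'|)e^{-\epsilon\vartheta}\leq e^\sigma+2e^\sigma/\epsilon$, so
$$K(\tilde D_2)\leq3e^\sigma m/\sigma.$$
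For a fixed smooth representative of $f$ and a fixed lift, $K(\tilde f)$ is bounded for $0<\epsilon\leq1$. Also $\eta(\tilde w)=4\eta(\tilde f)$ by Lemma \ref{add}. Lemma \ref{upper} now gives
\begin{equation}\label{up}
e^{\ell_w(\epsilon v)}\leq C_2m^5/\sigma,
\end{equation}
with $C_2$ independent of $m$ and $\sigma$. Choose $\sigma>C_2/C_1$, then choose $m$ large, and compare \eqref{low} with \eqref{up}.
\end{proof}

\section{Tools from Number Theory}\label{numbers}

Let $\hgt$ be the absolute logarithmic Weil height. For nonzero algebraic numbers $\alpha_1,\dots,\alpha_k$, write $\alpha^a=\prod\alpha_j^{a_j}$. The function $a\mapsto\hgt(\alpha^a)$ on $\Z^k$ extends to a seminorm on $\R^k$. In this section $D,L\geq2$, and $|a|$ is the maximum norm. The results are known in substance. We include short proofs of the forms we need.

\subsection{Relations of Small Size}
The first lemma uses the perturbation method of Canny (\cite{Ca}).

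\begin{lem}\label{bezout}
Let $F_1,\dots,F_k\in\Z[X_1,\dots,X_k]$ have degree less than $D$ and length at most $e^L$. If $\alpha\in\mathbb C^k$ is a common zero with nonzero Jacobian, then each $\alpha_j$ is algebraic, of degree at most $D^k$ and height $O_k(D^{k+1}L)$.
\end{lem}

\begin{proof}
Consider the equations $X_i^D=YF_i$, with a parameter $Y$. Let $\mathcal M$ be the set of the $D^k$ monomials with all exponents less than $D$. Each substitution of $YF_i$ for $X_i^D$ lowers the degree in $X_1,\dots,X_k$. So at most $kD$ rounds of substitution rewrite $X_j$ times a member of $\mathcal M$ as a $\Z[Y]$-combination of $\mathcal M$, of length at most $e^{kDL}$. Let $Q(Y,X)$ be the characteristic polynomial of the resulting square matrix. It has degree $D^k$ in $X$ and length at most $(1+e^{kDL})^{D^k}$, and $Q(Y,X_j)$ vanishes at every solution of the equations.

By the implicit function theorem, there are solutions tending to $\alpha$ as $Y\to\infty$. So $\alpha_j$ is a root of the leading coefficient of $Q$ as a polynomial in $Y$. This coefficient is a nonzero integer polynomial, and the logarithm of its length bounds the height of its roots.
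\end{proof}

The next lemma is a weak form of a result of Loxton and van der Poorten (\cite{LP}).

\begin{lem}\label{small}
Let $\alpha_1,\dots,\alpha_k$ be positive real numbers of height at most $L$ in a number field of degree at most $D$. If they are multiplicatively dependent, then $\alpha^a=1$ for some nonzero $a\in\Z^k$ with $|a|=O_k((D^2L)^{k-1})$.
\end{lem}

\begin{proof}
Scale a relation to a vector $a^*$ with $|a^*|=1$. For an integer $Q\geq2$, Dirichlet's theorem gives $1\leq q\leq Q^{k-1}$ and a nonzero $a\in\Z^k$ with $|a-qa^*|\leq1/Q$. Then $\hgt(\alpha^a)\leq kL/Q$. A nonzero algebraic number of degree at most $D$ that is not a root of unity has height at least $c/D^2$, for an absolute constant $c>0$ (\cite{Do}). Take the least admissible $Q>kD^2L/c$. Then $\alpha^a$ is a positive root of unity.
\end{proof}

\begin{col}\label{relation}
Let $\phi$ be pseudo-Anosov, with $V=H^1(S;\R)^\phi$ of dimension $d\geq1$. Let $s^*$ be a critical point of $\xi_0\ell_\phi+\sum\xi_js_j$, where the $\xi_j$ are integers of modulus at most $e^L$ and $\xi_0>0$. Suppose that, near $s^*$, $e^{\ell_\phi}$ is a simple root of some $\Delta\in\Z[X,z]$ of degree less than $D$ and length at most $e^L$. If $\ell_\phi(s^*),s_1^*,\dots,s_d^*$ are linearly dependent over $\Q$, then they satisfy a nontrivial integer relation of size $O(D^BL^d)$. Here $B$ and the implied constant depend only on $S$.
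\end{col}

\begin{proof}
The point $(e^{\ell_\phi(s^*)},z(s^*))$ solves
$$\Delta=0,\qquad \xi_0z_j\frac{\partial\Delta}{\partial z_j}-|\chi(S)|\xi_jX\frac{\partial\Delta}{\partial X}=0\quad(1\leq j\leq d).$$
Near this point, the first equation defines the graph $X=e^{\ell_\phi}$, and $\partial\Delta/\partial X\neq0$. On the graph, the other left hand sides are nonvanishing multiples of $\xi_0\,\partial\ell_\phi/\partial s_j+\xi_j$. So the Jacobian is nonzero by Lemma \ref{basic}(a). Apply Lemmas \ref{bezout} and \ref{small} with $k=d+1$.
\end{proof}

\subsection{Linear Forms in Logarithms and Specialization}

\begin{thm}[Baker--W\"ustholz \cite{BW}]\label{baker}
Let $\alpha_1,\dots,\alpha_k$ be positive real numbers of height at most $L$ in a number field of degree at most $D$, and let $a\in\Z^k$. If $\Lambda=\sum a_j\log\alpha_j$ is nonzero, then
$$\log|\Lambda|\geq-C(k,D)L^k\log(e|a|).$$
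\end{thm}

The last lemma is the Manin--Demjanenko argument, as used for tori by Bombieri, Masser and Zannier (\cite{BMZ}).

\begin{lem}\label{special}
Let $y_1(\epsilon),\dots,y_k(\epsilon)$ be real analytic near $0$, with each $e^{y_j}$ algebraic over $\Q(\epsilon)$.
\begin{enumerate}
\item[(a)] For large integers $m$, the numbers $e^{y_j(1/m)}$ are algebraic, of bounded degree and of height $O(\log m)$.
\item[(b)] Suppose that $\sum_j a_j^{(m)}y_j(1/m)=0$ for infinitely many $m$, with nonzero $a^{(m)}\in\Z^k$. If $a$ is a limit point of $a^{(m)}/|a^{(m)}|$, then $\sum a_jy_j$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), specialize a polynomial equation for $Z_j=e^{y_j}$.

For (b), the field $\overline\Q(\epsilon,Z_1,\dots,Z_k)$ is the function field of a smooth projective curve. Evaluation at $\epsilon=1/m$ gives an algebraic point $p_m$ of this curve, and $\hgt(\epsilon(p_m))=\log m$. For any nonzero rational function $Z$ on the curve, $\hgt(Z(p_m))/\log m$ tends to $\deg Z/\deg\epsilon$ (\cite{HS} Proposition B.3.5). Thus the seminorms on $\R^k$ given by $\nu_m(a')=\hgt(Z^{a'}(p_m))/\log m$ converge on $\Q^k$ to
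$$\nu(a')=\frac{1}{2\deg\epsilon}\Big\|\sum a'_j\operatorname{div}Z_j\Big\|_1.$$
They are uniformly Lipschitz by (a), so they converge uniformly on the unit sphere. Since $\nu_m(a^{(m)})=0$, we get $\nu(a)=0$. The kernel of $\nu$ is spanned by integer vectors $a'$, and for each of these $Z^{a'}$ has no zeros or poles and is constant. Hence $\sum a_jy_j$ is constant.
\end{proof}

\section{Totally Irrational Minimal Points}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $V=H^1(S;\R)^\psi$ and $d=\dim V$. Every element of $G\psi$ has fixed subspace $V$. If $d=0$, any pseudo-Anosov map in $G\psi$ will do, and one exists by Lemma \ref{dense} and Corollary \ref{product}. So let $d\geq1$.

\emph{Step 1: the family.} By Proposition \ref{span}, there are principal $f_1,\dots,f_d\in G$ such that the restrictions $\kappa_i$ of $d\ell_{f_i}(0)$ to $V$ form a basis of $V^*$. Take any principal $f_0\in G$, and let $f_0'=f_0^{-1}$. We replace these maps one at a time by conjugates under $G$, so that $(f_0,f_0',f_1,\dots,f_d;\psi)$ becomes transverse. To do so, conjugate by a high power of a pseudo-Anosov element of $G$ whose fixed points avoid the finitely many points involved (Lemma \ref{dense}). By Lemma \ref{basic}(c), the associated functions $\ell$ do not change.

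On $V$, write $\ell_i=\ell_{f_i}$ for $1\leq i\leq d$, and $\ell_0=\ell_{f_0}+\ell_{f_0'}$. The function $\ell_0$ is even, so $d\ell_0(0)=0$. Its Hessian $J$ at $0$ is positive definite. Define
$$w_m=f_0^{n_0}(f_0')^{n_0}f_1^{n_1}\cdots f_d^{n_d}\psi\in G\psi,\qquad n_0=m^{2d+1},\quad n_i=m^{d+1-i}\ \ (i\geq1).$$
We will show that $w_m$ is totally irrational for all large $m$. The least exponent is $m$, so Proposition \ref{formula} gives
\begin{equation}\label{approx}
\ell_{w_m}=n_0\,\mathcal L(1/m,\cdot)+O(\theta^m)\quad\text{on }\Omega,
\end{equation}
where
$$\mathcal L(\epsilon,s)=\ell_0(s)+\sum_{i=1}^d\epsilon^{d+i}\ell_i(s)+\epsilon^{2d+1}\ell_*(s).$$

\emph{Step 2: the approximate minimal point.} By the implicit function theorem, $\mathcal L(\epsilon,\cdot)$ has a unique critical point $\zeta(\epsilon)$ near $0$ for small $\epsilon$. It is analytic in $\epsilon$ and is $O(\epsilon^{d+1})$. Expanding the critical point equation gives
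\begin{equation}\label{zeta}
\zeta(\epsilon)=-\sum_{i=1}^d\epsilon^{d+i}J^{-1}\kappa_i+O(\epsilon^{2d+1}).
\end{equation}
Consider the $2d+2$ functions
\begin{equation}\label{list}
\zeta_1,\dots,\zeta_d,\quad\ell_0\circ\zeta,\quad\ell_1\circ\zeta,\dots,\ell_d\circ\zeta,\quad\ell_*\circ\zeta.
\end{equation}
Their exponentials are algebraic over $\Q(\epsilon)$. Indeed, by Proposition \ref{formula}(b), the functions $e^{\ell_i}$, $e^{\ell_*}$ and the critical point equation are semialgebraic over $\Q$ in the variables $(\epsilon,z)$. By the Tarski--Seidenberg theorem, so are these exponentials.

The first $d+1$ functions in \eqref{list} are linearly independent modulo constants. To see this, note that the vectors $J^{-1}\kappa_i$ form a basis of $V$. By \eqref{zeta}, every nontrivial real combination of $\zeta_1,\dots,\zeta_d$ therefore vanishes at $0$ to order at most $2d$. On the other hand, $\ell_0(\zeta(\epsilon))-\ell_0(0)$ vanishes to order exactly $2d+2$, since $J$ is positive definite.

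Let $s^{(m)}$ be the critical point of $\ell_{w_m}$, and put $y^{(m)}=\ell_{w_m}(s^{(m)})$. By Cauchy's estimates, \eqref{approx} also holds for two derivatives on a smaller ball. So the functions $\ell_{w_m}/n_0$ are uniformly convex near $0$, and their gradients at $\zeta(1/m)$ are $O(\theta^m)$. It follows that
\begin{equation}\label{close}
s^{(m)}=\zeta(1/m)+O(\theta^m),\qquad y^{(m)}=n_0\,\mathcal L(1/m,\zeta(1/m))+O(n_0\theta^m).
\end{equation}

\emph{Step 3: excluding relations.} Suppose that $w_m$ is not totally irrational for infinitely many $m$. Apply Lemma \ref{basic}(b), Proposition \ref{formula}(c), and Corollary \ref{relation} with $\xi=(1,0,\dots,0)$. For each such $m$ we get integers $a_0,\dots,a_d$, not all zero, with
$$a_0y^{(m)}+\sum_{j=1}^da_js_j^{(m)}=0,\qquad|a_j|\leq m^{O(1)}.$$
By \eqref{close}, the number
$$\Lambda_m=\sum_{j=1}^da_j\zeta_j(1/m)+a_0\Big(\sum_{i=0}^dn_i\ell_i+\ell_*\Big)(\zeta(1/m))$$
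satisfies $|\Lambda_m|\leq m^{O(1)}\theta^m$. It is a linear form in the values of the functions \eqref{list} at $1/m$, with the nonzero coefficient vector
$$a^{(m)}=(a_1,\dots,a_d,\ a_0n_0,\ a_0n_1,\dots,a_0n_d,\ a_0)$$
of size $m^{O(1)}$. If $\Lambda_m\neq0$, then Lemma \ref{special}(a) and Theorem \ref{baker} give $-\log|\Lambda_m|=O((\log m)^{2d+3})$. This is impossible for large $m$, so $\Lambda_m=0$.

The last $d+1$ entries of $a^{(m)}$ have modulus at most $|a_0|n_0/m$. So every limit point of $a^{(m)}/|a^{(m)}|$ is a unit vector supported on the first $d+1$ entries. By Lemma \ref{special}(b), a nontrivial combination of the first $d+1$ functions in \eqref{list} is constant. This contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ranks}]
The group $\I(S)$ is normal, and it is infinite because it contains the Dehn twists along separating curves. By Theorem \ref{main}, it suffices to find, for each $0\leq d\leq b_1(S)$, a mapping class $\psi$ with $\dim H^1(S;\R)^\psi=d$.

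Choose $g$ disjoint one-holed tori in $S$ and, if $n\geq1$, a disjoint disk containing the $n$ holes. Their homology groups give a direct sum decomposition of $H_1(S;\R)$. On each torus, let $\psi$ be an Anosov map, a Dehn twist or the identity. These contribute $0$, $1$ or $2$ to $d$. On the disk, let $\psi$ permute the holes with $j$ cycles, where $1\leq j\leq n$. This contributes $j-1$. Every value of $d$ arises in this way.
\end{proof}

\begin{rem}
By Lemma \ref{bezout}, $y^{(m)}$ and the $s_j^{(m)}$ are logarithms of algebraic numbers. So Baker's theorem (\cite{Ba} Theorem 2.1) shows that they are linearly independent over $\overline\Q$. The minimal point of $w_m$ thus lies in no proper linear subspace defined over $\overline\Q$.
\end{rem}

\section{Drilling Theorem}\label{drilling}

In this section $S$ is any closed surface of genus at least two. The count below follows the pattern of Masser's specialization argument (\cite{Mas}): first bound the size of a relation, then count the parameters that satisfy it.

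\begin{proof}[Proof of Theorem \ref{drill}]
We first count the classes. Clearly $\#\mathcal O(R)=O(R^b)$. Closed orbits span $H_1(N;\R)$ (\cite{FLP} Expos\'e 14), and the transition graph of a Markov partition is strongly connected. So there are cycles through one vertex whose classes $c_1,\dots,c_b$ are independent. Let $I$ be the index of the lattice they generate in $H_1(N;\Z)/Tor$. For positive integers $k_1,\dots,k_b$ with greatest common divisor $1$, the class $\sum k_ic_i$ is represented by a cover of a primitive closed orbit, and the degree of this cover divides $I$. Different vectors $(k_i)$ give different classes of primitive orbits. Hence $\#\mathcal O(R)\asymp R^b$.

By \cite{Su} Section 4.1, the inclusion $N\setminus c\to N$ induces an isomorphism on rational first cohomology that identifies the fibered cones and their dilatation functions. The Thurston norm of $N\setminus c$ on $C$ is $\langle\cdot,\xi\rangle$, where $\xi=x_\phi+c$. So the minimal point of $(S_c,\phi_c)$ is a multiple of the unique point $\alpha(\xi)$ that minimizes $\langle\cdot,\xi\rangle$ on the hypersurface $\{\ent=1\}$.

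Let $c\in\mathcal O(R)$ be exceptional, meaning that $\rank A(S_c,\phi_c)<b$. Apply Corollary \ref{relation}, taking for $\Delta$ a monomial multiple of the characteristic polynomial of the matrix in Theorem \ref{McMullen}(a). Here $D=O(1)$ and $L=O(\log R)$. We get a nonzero $a\in H_1(N;\Z)/Tor$ with
$$\langle\alpha(\xi),a\rangle=0,\qquad|a|=O((\log R)^{b-1}).$$

For fixed $a$, at most one $\xi$ in each coset of $\Z a$ satisfies this equation. Indeed, if $\xi\neq\xi'$ both do, then
$$\langle\alpha(\xi),\xi\rangle=\langle\alpha(\xi),\xi'\rangle\geq\langle\alpha(\xi'),\xi'\rangle=\langle\alpha(\xi'),\xi\rangle\geq\langle\alpha(\xi),\xi\rangle.$$
So $\alpha(\xi)=\alpha(\xi')$. Since the hypersurface is smooth, $\xi$ and $\xi'$ are proportional, and then $a$ is proportional to $\xi$. This contradicts $\langle\alpha(\xi),\xi\rangle>0$.

A ball of radius $O(R)$ meets $O(|a|R^{b-1})$ cosets of $\Z a$. Summing over the possible $a$ bounds the number of exceptional classes by $O(R^{b-1}(\log R)^{(b-1)(b+1)})$.
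\end{proof}

\begin{rem}\label{sharp}
Let $b\geq3$. On a closed surface of large genus, take a pseudo-Anosov map $\psi$ whose eigenspaces on homology for $1$ and $-1$ have dimensions $b-2$ and $1$. Such a map exists by Theorem \ref{main}: use the construction in the proof of Theorem \ref{ranks}, with a Dehn twist composed with the hyperelliptic involution on one torus. Then $N=M(S,\psi^2)$ has $b_1(N)=b$, and its deck involution over $M(S,\psi)$ fixes a rational hyperplane in $H^1(N;\R)$.

The preimage $c$ of an orbit of $\psi$ of odd period is a primitive closed orbit invariant under the involution. So $\alpha(x_{\psi^2}+c)$ lies in the hyperplane, and $c$ is exceptional. Apply the first paragraph of the proof to $M(S,\psi)$, choosing $c_1$ of odd length and keeping only combinations of odd total length. This gives at least a constant times $R^{b-1}$ exceptional classes in $\mathcal O(R)$.
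\end{rem}

\section{Further Questions}

1. Is a random element of $\I(S)$ totally irrational with probability tending to one, when $|\chi(S)|\geq3$? Our argument does not prove this. It needs the error in Proposition \ref{formula} to be smaller than every negative power of the word length, and the powers occurring in a random word are too short for that.

2. Theorem \ref{ranks} determines the ranks of $A(S,\phi)$, but not the modules themselves. Each is spanned by finitely many numbers $\log\alpha_i/\log\beta$, with $\alpha_i$ and $\beta$ positive and algebraic. Does every such module containing $\Q$ occur on some surface? For example, does $\Q+\Q\log2/\log3$ occur?

3. Can the logarithmic factor in Theorem \ref{drill} be removed?

\end{document}
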